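# Network-Coded Switches: Exact Speedup Results for Unicast and Broadcast Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies an input-queued switch that carries unicast and broadcast flows. Such a switch can fail to serve its traffic even when no port is overloaded, so its fabric must run faster than its lines. Kim, Sundararajan, Médard, Eryilmaz and Koetter conjectured that, with network coding within each flow, the speedup needed in the worst case is exactly $5/4$. The best known upper bound approaches $2$ as the switch grows. The main result of this paper is a proof of the conjecture for every switch with at least two inputs and three outputs; all other switches need no speedup. We also show that, without coding, a speedup of $3/2$ always suffices and is asymptotically necessary.

## I. Introduction

Input-queued crossbar switches are a basic building block of routers and data center networks. For unicast traffic their capacity is well understood: any traffic that overloads no input and no output can be served by time-sharing among matchings [4], [5]. This is no longer true for multicast traffic [6]. The usual remedy is *speedup*, that is, running the fabric several times faster than the external lines. Speedup is costly in hardware, so it is natural to ask how much of it is necessary.

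We answer this question when every flow is addressed either to one output or to all outputs. The difficulty is that broadcasts and unicasts need different things from the fabric. A broadcast is cheapest when all outputs are free at once, while an input that is fully loaded with unicasts must keep some output busy at all times. Network coding eases this conflict, because one coded packet can be useful to outputs that have missed different transmissions. Kim et al. [1] showed that a speedup of $5/4$ can still be necessary with coding. They conjectured that this is the worst case for a switch with any number $K$ of inputs and $N$ of outputs [1, Conjecture 2].

We prove three results.

1. With coding, traffic of total broadcast rate $B$ needs speedup at most $1+B(1-B)\le 5/4$. The bound is attained for every rational $B\in(0,1)$, and a schedule that meets it can be computed in polynomial time. This settles the conjecture.
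2. Without coding, a speedup of $3/2$ suffices, and the worst-case speedup tends to $3/2$ as $N$ grows.
3. The imperfection ratio of the conflict graph of the switch, which is the quantity bounded in earlier work, is at least $19/15>5/4$ already for a $3\times5$ switch. Hence no bound on this ratio could have proved the conjecture.

Our model is that of [1]. In particular, packets of different flows are never coded together, a packet may reach its outputs in different slots, and we do not account for the overhead of coding or of reconfiguring the fabric.

**Related Work.** Chang, Chen and Huang [4] used the Birkhoff–von Neumann decomposition to schedule unicast traffic, and our schedules rely on the same decomposition. Ajmone Marsan et al. [6] studied the throughput limits of multicast without coding. Network coding in switches was introduced in [3] and developed in [1], [2]. These papers characterize the achievable rates through the stable sets of an *enhanced conflict graph*, and they bound the speedup by the imperfection ratio [7] of this graph. For unicasts and broadcasts they obtain the upper bound
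$$
\min\left\{\frac{2K-1}{K},\ \frac{2N}{N+1}\right\},
$$
which we are not aware has since been improved in the literature. They also give the lower bound $5/4$ with coding and a lower bound approaching $3/2$ without coding. Our lower-bound instances in Lemma 3 are variants of theirs. The matching upper bounds and the separation from the imperfection ratio are new.

**Paper Organization.** Section II defines the switch model and the speedup. Section III states and discusses the results. Section IV proves the upper bound with coding. The remaining proofs are in the appendices.

## II. System Model and Speedup Formulation

We write $[n_1:n_2]$ for the integers between $n_1$ and $n_2$, inclusive. A *matching* is a $0/1$ matrix with at most one $1$ in each row and each column.

A $K\times N$ switch has inputs $i\in[1:K]$ and outputs $j\in[1:N]$. Input $i$ carries a broadcast flow of rate $b_i\ge0$, which must be delivered to all $N$ outputs. For each $j$, it also carries a unicast flow of rate $u_{ij}\ge 0$ to output $j$. Rates are normalized by the line rate, and $B=\sum_i b_i$ is the total broadcast rate. The traffic is *admissible* if no port is overloaded, that is,
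$$
b_i+\sum_{j}u_{ij}\le 1\qquad\forall i\in[1:K],\tag{1a}
$$
$$
B+\sum_{i}u_{ij}\le 1\qquad\forall j\in[1:N].\tag{1b}
$$

In each slot the fabric is in a *configuration* $\sigma$. Each input selects at most one of its flows and sends one packet of that flow. Each output listens to at most one input, which must have selected a flow addressed to that output. Let $\mathcal B_{ij}$ be the set of configurations in which input $i$ selects its broadcast flow and output $j$ listens to it. Let $\mathcal U_{ij}$ be the set of configurations in which input $i$ selects its unicast flow to $j$ and output $j$ listens to it.

**With coding.** An input may send any linear combination of the packets of the selected flow. By the rate region characterization in [1], the speedup needed for a given traffic is the value of the Linear Program (LP)
$$
\begin{array}{lll}
\mathrm{P1}: & \tau_{\rm c}=\min\ \sum_\sigma \lambda_\sigma & \\[1mm]
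(\mathrm{P1}a) & \lambda_\sigma\ge 0 & \forall\sigma,\\[1mm]
(\mathrm{P1}b) & \sum_{\sigma\in\mathcal U_{ij}}\lambda_\sigma\ge u_{ij} & \forall i,j,\\[1mm]
(\mathrm{P1}c) & \sum_{\sigma\in\mathcal B_{ij}}\lambda_\sigma\ge b_i & \forall i,j.
\end{array}
$$
We call a feasible point of P1 a *schedule*, and $\sum_\sigma\lambda_\sigma$ its *length*.

**Remark 1.** We recall from [1] why P1 is the right formulation. Consider $F$ line slots, and use configuration $\sigma$ in $\lceil F\lambda_\sigma\rceil$ fabric slots. Input $i$ encodes $\lceil Fb_i\rceil$ broadcast packets with a maximum distance separable code over a large enough field, and sends a fresh code symbol whenever it selects this flow. By (P1$c$), every output collects enough symbols to decode, whichever symbols it hears. Conversely, an output cannot decode more packets of a flow than the number of slots in which it listens to that flow.

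**Without coding.** An input must send an original packet, but it may send the same packet several times to different outputs. An *$F$-frame* is a sequence of slots that, for each flow of rate $r$, delivers $\lceil Fr\rceil$ packets to every output of that flow. The speedup $\tau_0$ needed without coding is the infimum of $L/F$ over all positive integers $F$ and all $F$-frames with $L$ slots. Each such frame gives a schedule of length $L/F$, so $\tau_{\rm c}\le\tau_0$.

The worst-case speedups $s_{\rm c}(K,N)$ and $s_0(K,N)$ are the suprema of $\tau_{\rm c}$ and $\tau_0$ over all admissible traffic. Both are at least $1$.

We use the following standard form of the Birkhoff–von Neumann theorem [8], [4].

**Lemma 1.** *Let $A$ be a nonnegative $m\times n$ matrix whose row sums and column sums are at most $1$. Then $A=\sum_M\varphi_M M$, where the sum is over at most $mn+1$ matchings, $\varphi_M\ge0$ and $\sum_M\varphi_M=1$. For rational $A$, the decomposition can be computed in polynomial time.*

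## III. Main Results

Our first result bounds the speedup with coding in terms of the total broadcast rate alone.

**Theorem 2.** *For every $K\times N$ switch and every admissible traffic,*
$$
\tau_{\rm c}\le 1+B(1-B)\le\frac54.\tag{2}
$$
*A schedule of length at most $1+B(1-B)$ with $O(K^2N)$ configurations can be computed in polynomial time from rational rates.*

*Proof.* See Section IV. ∎

The schedule has two parts. In the first part, of length $1$, the inputs take turns broadcasting while the unicasts run with priority over the broadcasts. This part serves all unicasts, but each output misses some broadcast transmissions. In the second part all inputs broadcast simultaneously, and each output collects what it lacks. The term $B(1-B)$ arises because broadcasts are in progress for time $B$, and an output spends at most a fraction $1-B$ of this time on unicasts.

The next lemma shows that (2) is tight for every rational $B\in(0,1)$. Its case $p=1$, $n=2$ recovers the lower bound $5/4$ of [1].

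**Lemma 3.** *Let $1\le p<n$ be integers and let $\beta=1-p/n$. On a $(p+1)\times(n+1)$ switch, consider the traffic*
$$
b_1=\beta,\qquad u_{11}=1-\beta,\qquad u_{ij}=\frac1n\quad\text{for } i\in[2:p+1],\ j\in[2:n+1],
$$
*with all other rates equal to zero. This traffic is admissible, and:*

*(L1) with coding, $\tau_{\rm c}=1+\beta(1-\beta)$;*

*(L2) without coding, $\tau_0\ge 1+\beta/2$.*

*Proof.* Every input and every output has load exactly $1$, so the traffic is admissible.

**Proof of L1.** The upper bound follows from Theorem 2. For the lower bound, take a schedule of length $T$, and let $X$ be the time during which input $1$ selects its broadcast flow. Input $1$ also needs time $1-\beta$ for its unicast, so
$$
X\le T-1+\beta.\tag{3}
$$
Each of the other $p$ inputs must deliver unicasts for time $1$. At most $T-X$ of this time falls outside the broadcast time of input $1$, so at least $1-T+X$ falls inside it. Within the same broadcast time, each output in $[2:n+1]$ must listen to input $1$ for time $\beta$. Summing over these $n$ outputs gives
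$$
n\beta+p(1-T+X)\le nX.
$$
Dividing by $n$ and using $p/n=1-\beta$ and (3), we obtain
$$
\beta+(1-\beta)(1-T)\le\beta X\le\beta(T-1+\beta).
$$
This rearranges to $T\ge1+\beta(1-\beta)$.

**Proof of L2.** Take an $F$-frame with $L$ slots. Among its $\lceil F\beta\rceil$ broadcast packets, let $x$ be the number that are sent exactly once. When such a packet is sent, all outputs listen to input $1$, so input $2$ delivers nothing. Input $2$ needs at least $F$ slots, hence $L\ge F+x$. Every other broadcast packet is sent at least twice, so counting the slots of input $1$ gives
$$
L\ge F(1-\beta)+x+2(F\beta-x)=F(1+\beta)-x.
$$
Adding the two bounds gives $2L\ge F(2+\beta)$. ∎

We can now determine the worst-case speedup with coding for all switch sizes.

**Theorem 4.** *We have*
$$
s_{\rm c}(K,N)=\begin{cases}5/4 & \text{if } K\ge2 \text{ and } N\ge3,\\ 1&\text{otherwise.}\end{cases}
$$

*Proof.* Let $K\ge2$ and $N\ge3$. The upper bound is Theorem 2. For the lower bound, take the $2\times3$ traffic of Lemma 3 with $p=1$ and $n=2$, for which $\beta=1/2$. Extend it to the $K\times N$ switch with idle inputs and with outputs that receive only the broadcast. The extended traffic is admissible, and any schedule for it restricts to a schedule for the $2\times3$ traffic. Hence $s_{\rm c}(K,N)\ge5/4$. The cases $K=1$ and $N\le2$ are treated in Appendix A. ∎

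Theorem 4 proves the conjecture of [1]. Equivalently, a coded switch of any size can serve, without speedup, all unicast and broadcast traffic that loads each port to at most $80\%$.

The second part of our schedule uses coding in an essential way, since one transmission must repair different losses at different outputs. The next theorem, proved in Appendix B, shows how much worse the worst case is without coding.

**Theorem 5.** *For every $K\times N$ switch and every admissible traffic, $\tau_0\le\frac98+\frac38B$. Moreover, for $K\ge2$ and $N\ge3$,*
$$
\frac32-\frac1{2(N-1)}\le s_0(K,N)\le\frac32.
$$

Thus, in a switch with many outputs, coding reduces the worst-case extra fabric speed from $50\%$ to $25\%$. We do not determine $s_0(K,N)$ exactly for each finite $N\ge3$.

Finally, we compare Theorem 4 with the graph-theoretic approach of [1], [2]. The enhanced conflict graph $G_{K,N}$ has two vertices $\mathsf b(i,j)$ and $\mathsf u(i,j)$ for each input $i$ and output $j$. Two distinct vertices are adjacent if they have the same output, or if they have the same input and at least one of them is a $\mathsf u$-vertex. The stable sets of $G_{K,N}$ are exactly the sets of deliveries that can take place in one configuration.

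Given nonnegative vertex weights, a *cover* assigns nonnegative lengths to stable sets so that each vertex is covered for at least its weight. The *imperfection ratio* $\mathrm{imp}(G_{K,N})$ is the largest minimum total length of a cover, over all weights that sum to at most $1$ on every clique [7]. It is shown in [1] that $s_{\rm c}(K,N)\le\mathrm{imp}(G_{K,N})$, and the evidence collected there for small switches suggested that this ratio stays at $5/4$. The following theorem, proved in Appendix C, shows that it does not.

**Theorem 6.** *For $K\ge3$ and $N\ge5$,*
$$
\mathrm{imp}(G_{K,N})\ge\frac{19}{15}>\frac54=s_{\rm c}(K,N).
$$

The imperfection ratio allows the vertices $\mathsf b(i,1),\dots,\mathsf b(i,N)$ to have different weights, whereas a broadcast flow gives them all the same weight. The example behind Theorem 6 is an admissible traffic with unicasts, one broadcast, and one multicast flow addressed to three of five outputs. So a single flow that is neither unicast nor broadcast can already raise the speedup above $5/4$.

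## IV. Proof of Theorem 2

If $B=1$, then (1b) forces all unicast rates to be zero, and serving the broadcasts one after another takes time $1$. We therefore assume that $B<1$. Define the $K\times N$ matrix $R$ by
$$
R_{ij}=\frac{u_{ij}}{1-b_i}.\tag{4}
$$
This is the rate at which input $i$ must send to output $j$ if it spreads its unicasts evenly over time $1-b_i$. By (1a), the row sums of $R$ are at most $1$. Since $b_i\le B$, condition (1b) gives
$$
\sum_iR_{ij}\le\frac1{1-B}\sum_iu_{ij}\le1\qquad\forall j.
$$
Hence Lemma 1 gives a decomposition $R=\sum_M\varphi_MM$. We build the schedule in three steps.

**Step 1.** For each $M$, we spend time $(1-B)\varphi_M$ in the configuration where input $i$ delivers its unicast flow to output $j$ whenever $M_{ij}=1$. This step has length $1-B$.

**Step 2.** For each input $k$ and each $M$, we spend time $b_k\varphi_M$ in the following configuration.

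- Input $k$ selects its broadcast flow.
- Each input $i\ne k$ delivers its unicast flow to output $j$ whenever $M_{ij}=1$.
- All remaining outputs listen to input $k$.

This is a valid configuration because $M$ is a matching. The step has length $\sum_kb_k=B$.

After Steps 1 and 2, the unicast flow from $i$ to $j$ has been served for time
$$
R_{ij}\Big(1-B+\sum_{k\ne i}b_k\Big)=R_{ij}(1-b_i)=u_{ij},
$$
so (P1$b$) holds. Output $j$ has listened to the broadcast flow of input $k$ for time $b_k-d_{kj}$, where
$$
d_{kj}=b_k\sum_{i\ne k}R_{ij}.\tag{5}
$$

We now bound the total deficit of output $j$. Exchanging the order of summation and using (4), we get
$$
\sum_kd_{kj}=\sum_iR_{ij}\sum_{k\neq i}b_k=\sum_iu_{ij}\,\frac{B-b_i}{1-b_i}.
$$
Since $B\le1$, we have $B-b_i\le B(1-b_i)$. Together with (1b), this gives
$$
\sum_kd_{kj}\le B\sum_iu_{ij}\le B(1-B)\qquad\forall j.\tag{6}
$$

**Step 3.** For time $B(1-B)$, every input selects its broadcast flow. Output $j$ listens to input $1$ for time $d_{1j}$, then to input $2$ for time $d_{2j}$, and so on, and is idle afterwards. By (6), it finishes within the step. Any number of outputs may listen to the same broadcasting input, so the choices of different outputs never conflict.

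After Step 3, output $j$ has listened to the broadcast flow of input $k$ for time exactly $b_k$, so (P1$c$) holds. The total length is
$$
(1-B)+B+B(1-B)=1+B(1-B)\le\frac54.
$$

Steps 1 and 2 use at most $(K+1)(KN+1)$ configurations. Each output changes its choice at most $K$ times in Step 3, so that step uses at most $KN+1$ configurations. All durations follow from one application of Lemma 1 and from (5). This concludes the proof of Theorem 2. ∎

**Remark 2.** For the $2\times3$ traffic with $b_1=u_{11}=u_{22}=u_{23}=1/2$, the construction can be taken as follows.

| Step | Duration | Input 1 | Input 2 |
|---|---|---|---|
| 1 | $1/4$ | unicast to output 1 | unicast to output 2 |
| 1 | $1/4$ | unicast to output 1 | unicast to output 3 |
| 2 | $1/4$ | broadcast, heard by outputs 1, 3 | unicast to output 2 |
| 2 | $1/4$ | broadcast, heard by outputs 1, 2 | unicast to output 3 |
| 3 | $1/4$ | broadcast, heard by outputs 2, 3 | idle |

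In the last row, input $1$ can send the sum of the two packets that it sent in Step 2.

## Appendix A. Switches with One Input or at Most Two Outputs

We show that $\tau_0\le1$ for all admissible traffic if $K=1$ or $N\le2$. Since $\tau_{\rm c}\le\tau_0$, this completes the proof of Theorem 4.

We describe the schedules by real durations. Multiplying the durations by $F$ and rounding up gives an $F$-frame with a number of extra slots that is bounded independently of $F$. We also use the following consequence of Lemma 1: a unicast rate matrix with row and column sums at most $a$ can be served in time $a$.

If $K=1$ or $N=1$, we serve the flows one after another. This takes time at most $1$, by (1a) or (1b) respectively.

Let $N=2$, and let $u=\max_i(u_{i1}+u_{i2})$. Without loss of generality, the maximum is attained at input $1$.

If $u\le1-B$, we serve the broadcasts one after another in time $B$. By (1b), we can then serve the unicasts in time $1-B$.

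If $u>1-B$, then $b_1\le1-u<B$ by (1a). We first serve an amount $1-u$ of the broadcast traffic, one input at a time, including all the broadcast traffic of input $1$. We then replace each remaining broadcast packet by two unicast copies, one for each output. The resulting unicast matrix has column sums at most
$$
(1-B)+\big(B-(1-u)\big)=u.
$$
Its entries therefore sum to at most $2u$. Its first row sums to $u$, so all other rows together sum to at most $u$. This matrix can be served in time $u$, and the total time is $(1-u)+u=1$. ∎

## Appendix B. Proof of Theorem 5

The lower bound follows from Lemma 3(L2) with $p=1$ and $n=N-1$, after adding idle inputs if $K>2$. The upper bound $3/2$ follows from $\tau_0\le\frac98+\frac38B$, which we now prove.

If $B=1$, there are no unicasts and $\tau_0\le1$. So assume that $B<1$, and put
$$
D=1-B,\qquad c_i=B-b_i,
$$
so that $1-b_i=D+c_i$.

The idea is to send half of the broadcast packets twice. During the two slots of such a packet, each output may receive one unicast and still hear the packet in the other slot.

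Let $R=\sum_M\varphi_MM$ be the decomposition from Section IV, and define
$$
Q_{ij}=\frac{u_{ij}}{\max\{D+c_i,\ 2D\}}.
$$
By (1a), the row sums of $Q$ are at most $1$. By (1b), its column sums are at most $1/2$. Hence the $2K\times N$ matrix obtained by stacking two copies of $Q$ satisfies the hypothesis of Lemma 1.

A matching of the stacked matrix is a pair $(M',M'')$ of $K\times N$ matchings that use disjoint sets of outputs. We thus obtain finitely many such pairs, with weights $\psi_{M',M''}\ge0$ that sum to $1$, for which
$$
\sum\psi_{M',M''}\,(M'+M'')=2Q.\tag{7}
$$

Fix a positive integer $F$. The frame consists of three kinds of slots.

1. For each input $k$, we use $\lceil Fb_k/2\rceil$ slots in which input $k$ sends a new broadcast packet and all outputs listen to it.

2. For each input $k$ and each pair $(M',M'')$, we use $\lceil Fb_k\psi_{M',M''}/2\rceil$ pairs of slots. Input $k$ sends one new broadcast packet in both slots of a pair. The inputs $i\neq k$ deliver unicasts according to $M'$ in the first slot and according to $M''$ in the second. In each slot, all outputs that are not receiving a unicast listen to input $k$. Since $M'$ and $M''$ use disjoint outputs, every output receives the broadcast packet.

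3. For each $M$, we use $\lceil\frac98FD\varphi_M\rceil$ slots in which the inputs deliver unicasts according to $M$.

The first two kinds of slots deliver at least $Fb_k$ broadcast packets of input $k$ to all outputs.

By (7), the second kind serves the unicast flow from $i$ to $j$ in at least $F\sum_{k\ne i}b_kQ_{ij}=Fc_iQ_{ij}$ slots. The third kind serves it in at least $\frac98FDR_{ij}$ slots. With $t=c_i/D\ge0$, the total is at least $Fu_{ij}\,g(t)$, where
$$
g(t)=\frac{t}{\max\{1+t,\,2\}}+\frac{9}{8(1+t)}.
$$
For $t\ge1$, we have $g(t)=(t+9/8)/(1+t)>1$. For $0\le t\le1$, we have
$$
g(t)-1=\frac t2+\frac9{8(1+t)}-1=\frac{(2t-1)^2}{8(1+t)}\ge0.
$$

Hence every flow of rate $r$ has at least $Fr$ packets delivered, and therefore at least $\lceil Fr\rceil$. So we have constructed an $F$-frame. Its number of slots is
$$
L\le F\Big(\frac B2+B+\frac98D\Big)+C=F\Big(\frac98+\frac38B\Big)+C,
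$$
where $C$ accounts for the rounding and depends only on $K$ and $N$. Letting $F\to\infty$ proves the theorem. ∎

## Appendix C. Proof of Theorem 6

It suffices to consider $G_{3,5}$, since the additional vertices of a larger graph can be given weight zero. We use the following weights, with all unlisted weights equal to zero.

| Vertices | Weight of each |
|---|---|
| $\mathsf b(1,j)$, $j\in[1:5]$ | $1/3$ |
| $\mathsf u(1,1)$ | $2/3$ |
| $\mathsf b(2,j)$, $j\in[3:5]$ | $1/3$ |
| $\mathsf u(2,2)$ | $2/3$ |
| $\mathsf u(3,j)$, $j\in[3:5]$ | $1/3$ |

We first check the clique constraints. Adjacent vertices with different inputs have the same output. If a clique contains two vertices with different inputs, then every other vertex in it differs in input from one of these two. Hence all its vertices have the same output, and each output has total weight $1$. Any other clique lies within one input and contains at most one $\mathsf b$-vertex, so it also has weight at most $1$.

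Now take a cover of total length $T$, viewed as a schedule. We say that input $i$ *multicasts* when the current stable set contains some $\mathsf b(i,j)$. At such times, the stable set contains no $\mathsf u$-vertex of input $i$.

Let $X$ be the time during which input $1$ multicasts. The vertex $\mathsf u(1,1)$ is covered outside this time, so $X\le T-2/3$. The vertex $\mathsf b(1,2)$ is covered inside it and is adjacent to $\mathsf u(2,2)$. Hence $\mathsf u(2,2)$ is covered for time at most $X-1/3\le T-1$ while input $1$ multicasts.

It follows that $\mathsf u(2,2)$ is covered for time at least $2/3-(T-1)=5/3-T$ while input $1$ does not multicast. During that time, input $2$ does not multicast either. If $Y$ is the time during which at least one of inputs $1$ and $2$ multicasts, then
$$
Y\le T-\Big(\frac53-T\Big)=2T-\frac53.\tag{8}
$$

Next, consider outputs $3$, $4$ and $5$ during the time counted by $Y$. Their $\mathsf b$-vertices have total weight $2$ and can be covered only during this time. The three vertices $\mathsf u(3,j)$ form a clique of weight $1$, so at least $1-(T-Y)$ of their covering also takes place during this time. A stable set contains at most one vertex of each output. Therefore
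$$
2+1-(T-Y)\le3Y,\qquad\text{that is,}\qquad Y\ge\frac{3-T}2.\tag{9}
$$

Combining (8) and (9) gives $(3-T)/2\le2T-5/3$, and hence $T\ge19/15$. ∎
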